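\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\eps{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\calG}{\mathcal{G}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\title[Free Infinite Divisibility of Classical Laws]{Free Infinite Divisibility of Classical Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{kernel families, free infinite divisibility, free selfdecomposability, Pearson laws, operator monotone functions}
\subjclass[2020]{46L54; 60E07}

\begin{document}

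\begin{abstract}
The normal law is freely infinitely divisible, but for several other classical families only partial results have been available. We continue the Cauchy-Stieltjes transform analytically through the support of the measure. This shows that a density is freely infinitely divisible whenever its graph comes from a semicircle by an operator monotone change of the horizontal coordinate. We then determine exactly which Pearson laws are freely infinitely divisible and which are freely selfdecomposable; every Student law has both properties. We also prove that all symmetric Meixner laws are freely infinitely divisible, that the $q$-Gaussian laws with $0\le q<1$ are freely selfdecomposable, and that free infinite divisibility fails for all lognormal laws and all Askey-Wimp-Kerov laws with positive parameter.
\end{abstract}
\maketitle

\section{Introduction}

Belinschi, Bo\.zejko, Lehner and Speicher \cite{BBLS} discovered that the classical normal law is infinitely divisible with respect to the free convolution $\boxplus$. Hasebe, Sakuma and Thorbj\o rnsen \cite{HST} later proved that it is even $\boxplus$-selfdecomposable. These results raise the question of which other standard laws of statistics behave in the same way. The question has been studied one family at a time: $q$-Gaussian laws in \cite{ABBL}, ultraspherical laws in \cite{AB}, Meixner laws in \cite{BH}, and beta, gamma and Student laws in \cite{Has14,Has16}. These papers leave infinitely many intervals of parameters undecided for the Student, gamma and beta laws, and a half-line of parameters for the symmetric Meixner laws. To our knowledge these cases have remained open. In this paper we decide all of them.

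We use the language of Bryc \cite{Bryc}, who tilts a measure by the kernel $1/(1-\theta x)$ and identifies the mean of the tilted measure with a value of the $R$-transform. He notes that all members of the family generated by the semicircle law are $\boxplus$-infinitely divisible. We show that this property survives when the level sets of their densities are averaged, see Theorem \ref{T1}. By Loewner's theorem such averages correspond to operator monotone functions. The resulting criterion refers to the density alone and requires no formula for its Cauchy-Stieltjes transform.

We combine the criterion with a necessary condition at the end of the support and with a differential equation for the mean. This gives our main application, Theorem \ref{T-Pearson}, which classifies the whole Pearson system with respect to both $\boxplus$-infinite divisibility and $\boxplus$-selfdecomposability. Symmetric Meixner laws are treated in Theorem \ref{T-Meixner}, $q$-Gaussian laws in Corollary \ref{C-q}, lognormal laws in Proposition \ref{P-lognormal}, and the Askey-Wimp-Kerov laws of \cite{BBLS} in Theorem \ref{T-AWK}.

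\section{Kernel Families with Complex Parameter}

Denote by $\CC^+$ and $\CC^-$ the open upper and lower half-planes. For a probability measure $\nu$ on $\RR$, let
$$G(z)=\int\frac{\nu(dx)}{z-x},\qquad F(z)=\frac1{G(z)}.$$
In \cite{Bryc}, which builds on Weso\l owski's notion of a kernel family, $\nu$ has compact support and $\theta$ is a small real number. We put $\theta=1/z$ with non-real $z$, and then no assumption on $\nu$ is needed.

\begin{definition}
The complex Cauchy-Stieltjes family generated by $\nu$ consists of the complex measures of total mass one
$$P_z(dx)=\frac{\nu(dx)}{G(z)(z-x)},\qquad z\in\CC^+.$$
\end{definition}

\subsection{The mean and the $R$-transform}
The mean of $P_z$ is
\begin{equation}\label{mean}
m(z)=\int xP_z(dx)=z-\frac1{G(z)},
\end{equation}
and the Cauchy-Schwarz inequality gives $\Im m(z)\le0$. If $\nu$ has compact support and mean $m_0$, and $V$ is the variance function of the family, then by \cite[Theorem 3.1 and the proof of Theorem 3.3]{Bryc} we have $G=(m-m_0)/V(m)$, and the $R$-transform of $\nu$ satisfies
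\begin{equation}\label{Rm}
R(G(z))=m(z).
\end{equation}
Free infinite divisibility amounts to the global solvability of this equation.

Recall that a Pick function is an analytic function $\Phi$ on $\CC\setminus\RR$ with $\Phi(\bar z)=\overline{\Phi(z)}$ and $\Im\Phi\le0$ on $\CC^-$. It has a unique representation
\begin{equation}\label{Nev}
\Phi(z)=\alpha+\beta z+\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\tau(dt),\qquad \alpha\in\RR,\ \beta\ge0,\ \tau\ge0.
\end{equation}
We call $\tau$ the measure of $\Phi$. On an open interval near which $\Phi$ is locally bounded, $\tau$ has density $|\Im\Phi(t-i0)|/\pi$; see \cite{Don}. Recall also that $\nu$ is $\boxplus$-selfdecomposable if for each $c\in(0,1)$ it is the free convolution of its image under $x\mapsto cx$ with some probability measure.

We use the following known facts. Part (i) is \cite[Theorem 5.10]{BV}, and parts (ii) and (iii) are from \cite{BNT}.

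\begin{proposition}\label{P-known}
\begin{enumerate}
\item[(i)] $\nu$ is $\boxplus$-infinitely divisible if and only if there is a Pick function $R$ such that \eqref{Rm} holds on $\CC^+$. The measure of $R$ then has no atom at $0$.
\item[(ii)] $\nu$ is $\boxplus$-selfdecomposable if and only if it is $\boxplus$-infinitely divisible and $R(g)-cR(cg)$ is a Pick function for every $c\in(0,1)$.
\item[(iii)] Both classes are closed under affine maps and weak limits.
\end{enumerate}
\end{proposition}

For $\boxplus$-infinitely divisible $\nu$ we write
$$K(g)=R(g)+1/g,\qquad \varphi(w)=R(1/w),\qquad H(w)=w+\varphi(w).$$
Then $K(G(z))=H(F(z))=z$ for non-real $z$, and $-\varphi$ is a Pick function.

\begin{remark}\label{R-real}
Suppose $x$ is a real point outside the support of $\nu$ and $G(x)\ne0$. Since $G'(x)<0$, the function $K$ agrees near $G(x)$ with the local inverse of $G$. So $R$ is analytic and real on a real neighborhood of $G(x)$, and its measure vanishes there.
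\end{remark}

\begin{remark}\label{R-sd}
Dividing by $1-c$ in (ii) and letting $c\to1$, we see that $(gR(g))'$ is a Pick function when $\nu$ is $\boxplus$-selfdecomposable; compare \cite{HST}. In the other direction, suppose that $\nu$ is $\boxplus$-infinitely divisible and that on $\RR\setminus\{0\}$ the measure of $R$ has a density $\rho$ such that $|t|\rho(t)$ is non-decreasing in $|t|$ on each half-line. Then $\nu$ is $\boxplus$-selfdecomposable. Indeed, in \eqref{Nev} the function $cR(cg)$ has linear coefficient $c^2\beta\le\beta$ and density $c\rho(ct)\le\rho(t)$.
\end{remark}

\section{Relation to operator monotone functions}

By Loewner's theorem \cite{Don}, a real function on an open interval is operator monotone if and only if it is the restriction of a Pick function which is analytic across that interval. We always exclude constants, so such a function has positive derivative and maps $\CC^-$ into $\CC^-$. The operator monotone functions on $(-1,1)$ are the mixtures of Cauchy-Stieltjes kernels
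\begin{equation}\label{Loewner}
T(u)=T(0)+\int_{[-1,1]}\frac{u}{1-\theta u}\,\omega(d\theta),
\end{equation}
where $\omega\neq0$ is a finite positive measure.

\begin{definition}
A function $f:\RR\to[0,\infty)$ is a Loewner profile if there are $M>0$ and an operator monotone function $T$ on $(-1,1)$ such that
\begin{equation}\label{profile}
f(T(u))=M\sqrt{1-u^2},\qquad -1<u<1,
\end{equation}
and $f=0$ outside the interval $I=T((-1,1))$.
\end{definition}

For $T(u)=u/(1-\theta u)$ with $|\theta|<1$ we get
$$f(x)=M\frac{\sqrt{(1+\theta x)^2-x^2}}{1+\theta x}.$$
After normalization this is a member of the kernel family generated by a semicircle law, see \cite[Example 4.1]{Bryc}. The sets $\{f>y\}$, $0<y<M$, of a general profile are the intervals $(T(-u),T(u))$, so \eqref{Loewner} averages the level sets of these basic profiles and of their limits at $\theta=\pm1$.

\begin{theorem}\label{T1}
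If the density of a probability measure $\nu$ is a Loewner profile, then $\nu$ is $\boxplus$-infinitely divisible.
\end{theorem}

The proof continues $G$ through the support up to curves on which the continued density is purely imaginary. This device was used for particular families in \cite{ABBL,Has16}; see also \cite{AH} for criteria based on a univalent inverse of $G$. Here the continuation lives on a surface parametrized by \eqref{Loewner}, and $T$ need not be univalent.

\begin{proof}
By \eqref{Loewner}, $T'\ge\omega([-1,1])/4$ on $(-1,1)$. Hence $T^{-1}$ is Lipschitz and the density $f$ is H\"older continuous on $\RR$ with exponent $1/2$. Being integrable, $f$ also tends to $0$ at infinity. For non-real $z$ with $x=\Re z$, write
$$G(z)=\int_{|t-x|>1}\frac{f(t)\,dt}{z-t}+\int_{|t-x|\le1}\frac{f(t)-f(x)}{z-t}\,dt+f(x)\int_{|t-x|\le1}\frac{dt}{z-t}.$$
By dominated convergence, $G$ is bounded on $\CC\setminus\RR$, tends to $0$ at infinity, and extends continuously to each closed half-plane. The two boundary values are conjugate, and $\Im G(x\pm i0)=\mp\pi f(x)$.

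Take an upper sheet $\CC^+\cup I$ with coordinate $z$ and a lower sheet $\CC^-\cup(-1,1)$ with coordinate $u$, and identify $u\in(-1,1)$ with $T(u)\in I$. Near each point of $(-1,1)$ the map $T$ is conformal and preserves the half-planes, so we obtain a connected Riemann surface $S$. Define functions $Z$ and $\calG$ on $S$ by $Z=z$, $\calG=G(z)$ on the upper sheet, and by
\begin{equation}\label{lower}
Z=T(u),\qquad \calG=G(T(u))-2\pi iM\sqrt{1-u^2}
\end{equation}
on the lower sheet, with the principal square root. By \eqref{profile} the boundary values from the two sheets agree on $I$. Thus $Z$ and $\calG$ are analytic on $S$.

Let $\Omega=\calG^{-1}(\CC^-)$. We claim that $\calG:\Omega\to\CC^-$ is proper. Consider a sequence in $S$ along which $\calG\to g\in\CC^-$. We must find a subsequence converging in $S$, and we may assume that all terms lie in one sheet. In the upper sheet the sequence is bounded because $g\ne0$. It has no limit point in $\RR\setminus I$, since $G(x+i0)$ is real there. In the lower sheet the sequence is bounded by \eqref{lower}, because $G$ is bounded. Since $T(\CC^-)\subset\CC^-$, we have $\Im G(T(u))\ge0$, so
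$$\Im\calG\ge-2\pi M\Re\sqrt{1-u^2}.$$
The right-hand side tends to $0$ at every real $u$ with $|u|\ge1$, so no such $u$ is a limit point. This proves the claim.

Consequently all $g\in\CC^-$ have the same finite number of preimages, counted with multiplicity. To find this number, let $B=\sup|G|$ and take $g=-2\pi it$ with $t>M+B$. There is no preimage in the upper sheet. The function $v=M\sqrt{1-u^2}$ maps $\CC^-$ conformally onto $\{\Re v>0\}\setminus(0,M]$. In this coordinate the equation $\calG=g$ reads
$$2\pi i(v-t)=G(T(u(v))).$$
All its solutions lie in the disc $|v-t|<B$, whose closure is contained in the slit half-plane. By Rouch\'e's theorem there is exactly one.

Thus $\calG:\Omega\to\CC^-$ is a conformal bijection, and the continued mean $Z-1/\calG$ is an analytic function of $g=\calG$:
$$R(g)=Z(\calG^{-1}(g))-1/g,\qquad g\in\CC^-.$$
If $\calG^{-1}(g)$ is a point $z\in\CC^+$ of the upper sheet, then $R(g)=m(z)$, so $\Im R(g)\le0$. Otherwise $\Im Z\le0$ and $\Im(1/g)>0$, so again $\Im R(g)\le0$. Hence $R$ extends by reflection to a Pick function which satisfies \eqref{Rm}, and Proposition \ref{P-known} applies.
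\end{proof}

\begin{remark}\label{R-compose}
If $f$ is a Loewner profile with interval $I$ and $T_1$ is operator monotone on $I$, then $f\circ T_1^{-1}$, extended by zero, is a Loewner profile. It corresponds to $T_1\circ T$. Note that no Jacobian appears.
\end{remark}

\subsection{Densities of product form}
Loewner profiles can be recognized from the boundary values of $\log f$. Let
$$\Sigma=\{\zeta:|\Im\zeta|<\pi/2\}\setminus(-\infty,0].$$

\begin{proposition}\label{P-test}
Let $f$ be positive and real-analytic on an open interval $I$ and tend to $0$ at both ends. Assume that $f'$ has exactly one zero $x_0$ in $I$ and that this zero is simple. Suppose that $\ell=\log(f/f(x_0))$ continues analytically to an open set $U\subset\CC^-$ which contains a lower half-disc around each point of $I$, and that
\begin{enumerate}
\item[(i)] $\ell'\ne0$ on $U$;
\item[(ii)] $\ell(z)$ has no limit point in $\Sigma$ as $z$ tends to $\partial U\cup\{\infty\}$ within $U$.
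\end{enumerate}
Then $f$, extended by zero, is a Loewner profile.
\end{proposition}

\begin{proof}
Put $M=f(x_0)$. The function $\operatorname{sgn}(x-x_0)\sqrt{1-f(x)^2/M^2}$ is real-analytic, has positive derivative, and maps $I$ onto $(-1,1)$. Its inverse $T$ satisfies \eqref{profile}, that is,
$$\ell(T(u))=\zeta(u):=\tfrac12\log(1-u^2).$$
Since $T'>0$, there is a connected union $N$ of small lower half-discs around the points of $(-1,1)$ such that $T$ is analytic on $N$ and $T(N)\subset U$. The identity persists on $N$.

By (i) and (ii), the map $\ell:\ell^{-1}(\Sigma)\to\Sigma$ is a proper local homeomorphism, hence a covering. The function $\zeta$ maps the simply connected domain $\CC^-$ onto $\Sigma$. So it has an analytic lift $\CC^-\to U$ which agrees with $T$ at one point of $N$, and therefore on all of $N$. As $U\subset\CC^-$, reflection extends $T$ to a Pick function.
\end{proof}

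\begin{corollary}\label{C-profiles}
The following functions are Loewner profiles.
\begin{enumerate}
\item[(a)] $\prod_{k=1}^n|x-x_k|^{a_k}$ on $(x_j,x_{j+1})$, where $x_1<\dots<x_n$, all $a_k>0$, and $a_j,a_{j+1}\ge1/2$.
\item[(b)] $(1-\eps/x)^{1/2}x^{p-1}(1-x)^{q-1}$ on $(\eps,1)$, where $0<\eps<1$, $p\le1/2$ and $q\ge3/2$.
\item[(c)] $\prod_{k=1}^n(1+x^2/s_k^2)^{-a_k}$ on $\RR$, where $0<s_1<\dots<s_n$, all $a_k>0$, and $a_1\ge1/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
We apply Proposition \ref{P-test}. In each case $\ell(I)\subset(-\infty,0]$, and $|\Re\ell|\to\infty$ at the zeros and singularities of the factors. So in (ii) only the other boundary points need attention.

(a) Take $U=\CC^-$. The function $\ell'(z)=\sum a_k/(z-x_k)$ has positive imaginary part on $U$ and negative derivative on $I$. The boundary values of $\Im\ell$ are at least $\pi a_{j+1}$ to the right of $I$ and at most $-\pi a_j$ to the left of $I$. At infinity $\Re\ell\to+\infty$.

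(b) Take $U=\CC^-$. Here
$$\ell'(z)=\frac{1/2}{z-\eps}+\frac{p-3/2}{z}+\frac{q-1}{z-1}.$$
The numerator of this rational function is a real polynomial of degree at most two with opposite signs at $\eps$ and $1$. So it has exactly one zero in $I$, this zero is simple, and there are no non-real zeros. The boundary values of $\Im\ell$ on $(-\infty,0)$, $(0,\eps)$ and $(1,\infty)$ are $(1-p)\pi$, $-\pi/2$ and $(q-1)\pi$. At infinity $|\Re\ell|\to\infty$, unless $p+q=2$. In that case $\ell$ has a limit with imaginary part $(q-1)\pi$.

(c) Take $U=\CC^-\setminus\{-iy:y\ge s_1\}$. We have $\ell'(z)=-2z\sum a_k/(z^2+s_k^2)$. For $z\in U\cup\RR$ the terms of the sum are either all positive or all in the same open half-plane. So the only zero of $\ell'$ there is a simple zero at $0$. On both sides of the slit $|\Im\ell|\ge\pi a_1$, and at infinity $\Re\ell\to-\infty$.
\end{proof}

The symmetric Meixner law with parameter $t>0$ has density proportional to $|\Gamma(t+ix)|^2$. Bo\.zejko and Hasebe \cite{BH} proved that it is $\boxplus$-infinitely divisible for $t\le1/2$, and they proved the same for the logistic law. The next result covers all $t$.

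\begin{theorem}\label{T-Meixner}
Let $0<s_1<s_2<\dots$ and $a_k>0$, with $a_1\ge1/2$ and $\sum a_k/s_k^2<\infty$. Then the law with density proportional to $\prod_{k=1}^\infty(1+x^2/s_k^2)^{-a_k}$ is $\boxplus$-infinitely divisible. In particular, this holds for the symmetric Meixner laws with any $t>0$, and for the densities proportional to $(\cosh\pi x)^{-r}$ with $r\ge1/2$.
\end{theorem}

\begin{proof}
The partial products with at least two factors are integrable Loewner profiles, and they decrease to the infinite product. So the first claim follows from Theorem \ref{T1} and Proposition \ref{P-known}(iii). For the special cases, use
$$\frac{|\Gamma(t+ix)|^2}{\Gamma(t)^2}=\prod_{k=0}^\infty\Big(1+\frac{x^2}{(t+k)^2}\Big)^{-1}$$
and $|\Gamma(\frac12+ix)|^2=\pi/\cosh\pi x$.
\end{proof}

\begin{example}
Let $Y$ have the beta law with parameters $p,q\ge1/2$. The density of $\log(Y/(1-Y))$ at the point $\log(y/(1-y))$ is proportional to $y^p(1-y)^q$, and $\log(y/(1-y))$ is operator monotone on $(0,1)$. By Remark \ref{R-compose}, these generalized logistic laws are $\boxplus$-infinitely divisible. Taking $p=1$, $q\to\infty$ and applying affine maps, we get the same for the Gumbel law.
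\end{example}

\subsection{Selfdecomposability}
For the profiles in Corollary \ref{C-profiles}(a), partial fractions give a differential equation for $G$ and a stronger conclusion.

\begin{theorem}\label{T-sd}
A probability measure with density proportional to a function from Corollary \ref{C-profiles}(a) is $\boxplus$-selfdecomposable.
\end{theorem}

\begin{proof}
Let $f$ be the density and $I=(a,b)$. Let $\widehat G$ be the continuation of $G$ from $\CC^+$ through $I$ to $\CC^-$, so that $\widehat G=G-2\pi if$ on $\CC^-$. In the proof of Theorem \ref{T1} we have $\calG=\widehat G\circ Z$, hence
\begin{equation}\label{rightinv}
\widehat G(K(g))=g,\qquad g\in\CC^-.
\end{equation}
At infinity $\widehat G$ tends to $0$ in $\CC^+$ and to $\infty$ in $\CC^-$. So $K$ is bounded near each real $g\ne0$, and on $\RR\setminus\{0\}$ the measure of $R$ has density $\rho(g)=-\Im K(g-i0)/\pi$.

Integration by parts gives $G'(z)=\int f'(x)(z-x)^{-1}dx$, and on $I$ we have $f'(x)=f(x)\sum a_k/(x-x_k)$. By partial fractions and analytic continuation,
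\begin{equation}\label{productODE}
\widehat G'(z)=\sum_{k=1}^n a_k\frac{\widehat G(z)-G(x_k)}{z-x_k}.
\end{equation}

Let $E$ be the set of $g>0$ at which the restriction of $K$ to $\CC^-$ has a cluster value in $\CC^-$. Fix $g\in E$ and such a value $z$. Then $\widehat G(z)=g$ by \eqref{rightinv}. Since $G$ maps $(b,\infty)$ onto $(0,G(b))$, Remark \ref{R-real} gives $g\ge G(b)$. Hence $g\ge G(x_k)$ for all $k$, with strict inequality when $x_k=a$, and \eqref{productODE} yields $\Im\widehat G'(z)>0$. So $\widehat G$ has a local inverse on a disc around $g$ which takes $g$ to $z$. By \eqref{rightinv}, this inverse agrees with $K$ on an open subset of the lower half-disc, and therefore on the whole half-disc. It follows that $E$ is open, that $K$ continues analytically across $E$ from below, and that $\Im K'<0$ on $E$.

If $(g_0,g_1)\subset E$ with $g_1<\infty$, then $K$ is bounded near $g_1$ and $\Im K$ is negative and decreasing on $(g_0,g_1)$. Thus $g_1\in E$. So $E$ is either empty or a half-line $(g_*,\infty)$ on which $\rho$ increases, and $\rho=0$ almost everywhere on $(0,\infty)\setminus E$. Reflecting $\nu$, we get the corresponding statement for $g<0$. The result follows from Remark \ref{R-sd}.
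\end{proof}

The following strengthens the theorem of \cite{ABBL} that these laws are $\boxplus$-infinitely divisible.

\begin{corollary}\label{C-q}
The $q$-Gaussian law is $\boxplus$-selfdecomposable for $0\le q<1$.
\end{corollary}

\begin{proof}
After a dilation, its density is proportional to
$$\sqrt{1-x^2}\,\prod_{k=1}^\infty\big((1+q^k)^2-4q^kx^2\big),\qquad |x|<1.$$
The product converges uniformly on $[-1,1]$. Its factors have only real zeros, all outside $[-1,1]$. Apply Theorem \ref{T-sd} to the partial products and pass to the limit.
\end{proof}

\subsection{Necessary conditions}
Hasebe \cite{Has14} showed, under an analyticity assumption, that a $\boxplus$-infinitely divisible density cannot behave like $x^{p-1}$ at an end of its support when $p$ belongs to
\begin{equation}\label{I}
\mathcal I=\bigcup_{n\ge1}\Big(\frac{2n-1}{2n},\frac{2n}{2n+1}\Big)\cup\bigcup_{n\ge1}\Big(\frac{2n+2}{2n+1},\frac{2n+1}{2n}\Big).
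\end{equation}
At the extreme ends of the support we can exclude the whole interval $(1/2,3/2)$, with no smoothness assumption. The concavity argument below is similar to those used in \cite{Biane} for free convolution with the semicircle law.

\begin{theorem}\label{T-edge}
Let $\nu$ be a probability measure on $[0,\infty)$ such that $r^{-p}\nu([0,r])$ stays between two positive constants as $r\downarrow0$. If $1/2<p<3/2$, then $\nu$ is not $\boxplus$-infinitely divisible.
\end{theorem}

\begin{proof}
Suppose it is. On $(-\infty,0)$ the function $F$ increases from $-\infty$ to $w_0=F(0-)\le0$, and its inverse is $H$. By Remark \ref{R-real}, the measure $\sigma$ of $-\varphi$ is carried by $[w_0,\infty)$. It is non-zero, since otherwise $F$ would be affine and $\nu$ a point mass. Therefore there is $c>0$ such that
$$H''(w)=-2\int\frac{\sigma(dt)}{(t-w)^3}\le-c,\qquad w_0-1<w<w_0.$$
As $H'>0$ and $H(w_0-)=0$, on this interval we get $H'(w)\ge c(w_0-w)$ and then $-H(w)\ge c(w_0-w)^2/2$. With $w=F(-r)$ this becomes
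\begin{equation}\label{sqrt}
w_0-F(-r)=O(\sqrt r),\qquad r\downarrow0.
\end{equation}

Note that $-G(-r)=\int_0^\infty\nu([0,x])(x+r)^{-2}dx$. If $1/2<p\le1$, this tends to infinity, so $w_0=0$. It is also $O(r^{p-1}\log(1/r))=o(r^{-1/2})$, which contradicts \eqref{sqrt}. If $1<p<3/2$, then $G(0-)$ is finite and $w_0-F(-r)$ is comparable to
$$G(-r)-G(0-)=\int\frac{r\,\nu(dx)}{x(x+r)}\ge\frac{\nu([0,r])}{2r}.$$
The right-hand side has order $r^{p-1}$, which again contradicts \eqref{sqrt}.
\end{proof}

\begin{example}
Symmetry cannot be dropped from the statement about Meixner laws in Theorem \ref{T-Meixner}. By Stirling's formula, the laws with densities proportional to $e^{\la x}|\Gamma(t+ix)|^2$ converge after rescaling, as $\la\uparrow\pi$, to the gamma law with shape $2t$. So for $1/4<t<3/4$ and $\la$ close to $\pi$ they are not $\boxplus$-infinitely divisible. We do not determine the exact range of $\la$.
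\end{example}

\begin{proposition}\label{P-notsd}
A non-degenerate probability measure $\nu$ on $[0,\infty)$ with $\int x^{-1}\nu(dx)=\infty$ is not $\boxplus$-selfdecomposable.
\end{proposition}

\begin{proof}
Suppose it is, so that $\Phi=(gR(g))'=(gK(g))'$ is a Pick function. Since $G$ maps $(-\infty,0)$ onto itself, $\Phi$ is analytic on $(-\infty,0)$. For $g=G(x)$ with $x<0$,
$$gK(g)=\int\frac{|x|}{|x|+t}\,\nu(dt)\in(0,1).$$
Both this integral and $G(x)$ have negative derivative in $x$. Hence $\Phi>0$ on $(-\infty,0)$ and $\int_{-\infty}^0\Phi(g)\,dg\le1$. On the other hand, $s\mapsto\Phi(-1/s)$ is a Pick function which is analytic and positive on $(0,\infty)$, and by \eqref{Nev} it is concave there. So $\Phi(g)\ge\Phi(-1)/|g|$ for $g\le-1$, and the integral diverges.
\end{proof}

Thorin \cite{Thorin} proved that lognormal laws are infinitely divisible in the classical sense. Continuation through the support shows that the free analogue fails for all values of the parameters.

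\begin{proposition}\label{P-lognormal}
No lognormal law is $\boxplus$-infinitely divisible.
\end{proposition}

\begin{proof}
After a dilation, the density is $f(x)=Cx^{-1}\exp(-(\log x)^2/(2s^2))$. It is analytic on the Riemann surface of the logarithm, and $|f(re^{i\alpha})|=e^{\alpha^2/(2s^2)}f(r)$. Rotating the ray of integration, we continue $G$ from $\CC^+$ to this surface as
$$\widehat G(z)=-\int_0^\infty\frac{f(re^{i(\arg z-\pi)})}{|z|+r}\,dr.$$
On the sector $A=\{-3\pi/2\le\arg z\le\pi/2\}$ we have $|\widehat G|\le B$ for some $B$. By dominated convergence and Cauchy's theorem, $\widehat G(z)\to-\int x^{-1}f(x)dx$ uniformly as $z\to0$ in $A$, and $x\widehat G(x)\to1$ as $x\to+\infty$. Choose $r_0>0$ so that $\Re\widehat G<0$ on $A\cap\{|z|\le r_0\}$, and fix $0<\delta<\min(r_0,1/B)$.

For large $x$, the number $1/\widehat G(x)$ has positive real part, and its imaginary part $\pi f(x)/|\widehat G(x)|^2$ is less than $\delta$. So there is $z_1$ in the open first quadrant with $|z_1|>r_0$ such that $w_1=F(z_1)$ satisfies $\Re w_1>0$ and $0<\Im w_1<\delta$.

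Suppose the law is $\boxplus$-infinitely divisible. Let $w$ move along the segment from $w_1$ to $i\delta$, and follow $z=H(w)$ on the surface, starting at $z_1$. We have $\Im z\le\Im w\le\delta$. As long as $z\ne0$, analytic continuation gives $\widehat G(z)=1/w$, so $\Re\widehat G(z)\ge0$. Thus $z$ cannot leave $A\cap\{|z|>r_0\}$ through the arc $|z|=r_0$. It cannot leave through either bounding ray, because there $\Im z=|z|>\delta$. At the end of the segment we get $1/\delta=|\widehat G(z)|\le B$, a contradiction.
\end{proof}

\section{Pearson Laws}

A Pearson law has a density $f$ which satisfies $Qf'=-Lf$ on an open interval $I$ and vanishes outside $I$. Here $L$ and $Q$ are real polynomials of degrees at most one and two, and $I$ is a component of $\{Q\neq0\}$. Up to an affine map and a normalizing constant, $f$ is one of the following:
\begin{enumerate}
\item the normal density $e^{-x^2/2}$;
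\item the type IV density $(1+x^2)^{-q}e^{\la\arctan x}$ with $q>1/2$, $\la\in\RR$; for $\la=0$ this is the Student law with $2q-1$ degrees of freedom;
\item the inverse gamma density $x^{-q-1}e^{-1/x}$ on $(0,\infty)$ with $q>0$;
\item the gamma density $x^{p-1}e^{-x}$ on $(0,\infty)$ with $p>0$;
\item the beta prime density $x^{p-1}(1+x)^{-p-q}$ on $(0,\infty)$ with $p,q>0$;
\item the beta density $x^{p-1}(1-x)^{q-1}$ on $(0,1)$ with $p,q>0$.
\end{enumerate}

The closest earlier work is \cite{Has14}. It proves $\boxplus$-infinite divisibility for inverse gamma laws, for gamma and beta prime laws with $p\notin(1/2,3/2)$, for beta laws with $p,q\ge3/2$ or with $\min(p,q)\le1/2$ and $p+q\ge2$, and for Student laws with
$$q\in(1/2,2]\cup\bigcup_{n\ge1}[2n+1/4,\,2n+2].$$
It excludes exponents in the set \eqref{I} and beta laws with $p,q\le1$. Further results on beta laws are in \cite{Has16}. Free selfdecomposability was proved for the normal law in \cite{HST} and for the Student law with three degrees of freedom in \cite{MS}. The complete answer is as follows.

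\begin{theorem}[Classification of Pearson laws]\label{T-Pearson}
\leavevmode
\begin{enumerate}
\item[(i)] All normal, type IV and inverse gamma laws are $\boxplus$-selfdecomposable, and hence $\boxplus$-infinitely divisible.
\item[(ii)] A gamma or beta prime law is $\boxplus$-infinitely divisible if and only if $p\notin(1/2,3/2)$. It is $\boxplus$-selfdecomposable if and only if $p\ge3/2$.
\item[(iii)] A beta law is $\boxplus$-infinitely divisible if and only if $p,q\notin(1/2,3/2)$ and $\max(p,q)\ge3/2$. It is $\boxplus$-selfdecomposable if and only if $\min(p,q)\ge3/2$.
\end{enumerate}
\end{theorem}

For the statements about selfdecomposability we regard the mean $m=R(g)$ as the solution of a differential equation in $g$. For the normal law, a differential equation for $G$ is also the main tool of \cite{BBLS,HST}. We need two auxiliary results.

\begin{proposition}\label{P-ODE}
Let $D$ be analytic on $\CC^-$ and satisfy $DD'=A_2D^2+A_1D+A_0$, where $A_0,A_1,A_2$ are real rational functions with no poles in $\CC\setminus\{0\}$. Then $D$ extends continuously to $\RR\setminus\{0\}$. On the open subset of $\RR\setminus\{0\}$ where $\Im D\ne0$,
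$$(\log|\Im D|)'=A_2-\frac{A_0}{|D|^2}.$$
\end{proposition}

\begin{proof}
In a small lower half-disc around a real point $g_0\ne0$ we have $|(D^2)'|\le C(1+|D^2|)$. By Gronwall's inequality $D^2$ is bounded there, and hence Lipschitz. If its limit at $g_0$ is $0$, then $D\to0$. Otherwise $D$ coincides near $g_0$ with a continuous branch of the square root of $D^2$. In the latter case the equation shows that $D'$ also extends continuously, so $D'=A_2D+A_1+A_0/D$ holds on the real axis near $g_0$. It remains to take imaginary parts.
\end{proof}

\begin{proposition}\label{P-upgrade}
Let $\nu$ be a $\boxplus$-infinitely divisible Pearson law whose density tends to $0$ at both ends of $I$. Then $\nu$ is $\boxplus$-selfdecomposable.
\end{proposition}

\begin{proof}
Translate $\nu$ so that $f$ has its maximum at $0\in I$. We can then normalize the Pearson equation to $Q(x)f'(x)=-xf(x)$, with $Q>0$ on $I$. Let $Q_2$ be the coefficient of $x^2$ in $Q$ and put $\kappa=1-Q_2$. If $Q_2>0$, then $I$ is unbounded and $f$ has a tail of order $|x|^{-1/Q_2}$, so $Q_2<1$. Thus $\kappa>0$ in all cases.

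The function $x\mapsto Q(x)f(x)/(z-x)$ vanishes at both ends of $I$. At an infinite end this holds because $f$ is monotone there and integrable, so that $xf(x)\to0$. Integrating its derivative, we get
$$\int\frac{Q'(x)-x}{z-x}f(x)dx+\int\frac{Q(x)}{(z-x)^2}f(x)dx=0.$$
Expanding the numerators around $z$ turns this into
\begin{equation}\label{PearsonG}
Q(z)G'(z)=\kappa-zG(z).
\end{equation}
Therefore $(\kappa-gK)K'=Q(K)$ on $G(\CC^+)$, and by analyticity on all of $\CC^-$. Put
$$D(g)=gR(g)+Q_2=gK(g)-\kappa.$$
Then $DD'=DK-gQ(K)$. Substituting $K=(D+\kappa)/g$ gives
$$DD'=\frac\kappa gD^2+\Big(\frac\kappa g-Q'\Big(\frac\kappa g\Big)\Big)D-gQ\Big(\frac\kappa g\Big).$$
By Proposition \ref{P-ODE}, on $\RR\setminus\{0\}$ the measure of $R$ has a continuous density $\rho$, with $\pi|g|\rho(g)=|\Im D(g)|$. Wherever $\rho(g)>0$,
\begin{equation}\label{monotone}
g\frac{d}{dg}\log\big(|g|\rho(g)\big)=\kappa+\frac{g^2Q(\kappa/g)}{|D(g)|^2}.
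\end{equation}

We claim that $\rho(g)=0$ when $\kappa/g$ is outside the closure of $I$. Suppose that $I$ has a finite right end $b>0$, so that $Q(b)=0$. If $G(b+)$ were finite and different from $\kappa/b$, then \eqref{PearsonG} would give $|G'(x)|\ge C/(x-b)$ for $x>b$ close to $b$, with $C>0$. This is incompatible with finiteness of $G(b+)$. So $G((b,\infty))$ contains $(0,\kappa/b)$, and $\rho$ vanishes there by Remark \ref{R-real}. A finite left end is treated in the same way, and the claim follows.

Thus $Q(\kappa/g)\ge0$ wherever $\rho(g)>0$, and the right-hand side of \eqref{monotone} is positive. The continuous function $|g|\rho(g)$ is therefore non-decreasing in $|g|$ on each half-line, and Remark \ref{R-sd} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Pearson}]
We first prove $\boxplus$-infinite divisibility in the stated ranges, using Theorem \ref{T1} and Proposition \ref{P-known}(iii).

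A beta density with $p,q\ge3/2$ is a Loewner profile by Corollary \ref{C-profiles}(a). If $p\le1/2$ and $q\ge3/2$, it is proportional to the increasing limit, as $\eps\downarrow0$, of the profiles in Corollary \ref{C-profiles}(b). The map $x\mapsto1-x$ exchanges $p$ and $q$.

The function $x=y/(1-y)$ is operator monotone on $(0,1)$, and
$$x^{p-1}(1+x)^{-p-q}=y^{p-1}(1-y)^{q+1}.$$
The right-hand side is proportional to a beta density with parameters $p$ and $q+2$. By the previous paragraph and Remark \ref{R-compose}, a beta prime density with $p\notin(1/2,3/2)$ is a Loewner profile or an increasing limit of Loewner profiles.

The function $x=\tan y$ is operator monotone on $(-\pi/2,\pi/2)$, and in this variable the type IV density becomes $e^{\la y}\cos^{2q}y$. This is the pointwise limit of
$$h_n(y)=\Big(1+\frac{\la y}n\Big)^n\prod_{k=1}^n\Big(1-\frac{4y^2}{(2k-1)^2\pi^2}\Big)^{2q},\qquad n>\frac{\pi|\la|}2.$$
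By Corollary \ref{C-profiles}(a) and Remark \ref{R-compose}, each $h_n(\arctan x)$ is a Loewner profile. Since $1-4y^2/\pi^2\le2\cos y$ for $|y|<\pi/2$, we have $h_n(\arctan x)\le C(1+x^2)^{-q}$ with $C$ independent of $n$. So the normalized densities converge in $L^1$ to the type IV density.

The remaining families are weak limits of rescaled laws already treated. Gamma laws arise from beta laws as $q\to\infty$, inverse gamma laws from beta prime laws as $p\to\infty$, and the normal law from Student laws as $q\to\infty$.

Next we show that there are no other $\boxplus$-infinitely divisible cases. Theorem \ref{T-edge} excludes $p\in(1/2,3/2)$ in (ii) and (iii), and after reflection it excludes $q\in(1/2,3/2)$ in (iii). For a beta law with $p,q\le1/2$, the function $G$ maps $\RR\setminus[0,1]$ onto $\RR\setminus\{0\}$. If this law were $\boxplus$-infinitely divisible, the measure of $R$ would vanish by Remark \ref{R-real} and Proposition \ref{P-known}(i). Then $R$ would be affine, so the law would be a semicircle law or a point mass, which it is not.

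Finally, Proposition \ref{P-upgrade} gives $\boxplus$-selfdecomposability in (i), in (ii) with $p\ge3/2$, and in (iii) with $p,q\ge3/2$. Each of the other $\boxplus$-infinitely divisible laws has $p\le1/2$, possibly after reflection. Then $\int x^{-1}\nu(dx)=\infty$, and Proposition \ref{P-notsd} applies.
\end{proof}

In particular, we obtain the free counterparts of the theorems of Grosswald \cite{Grosswald} and Halgreen \cite{Halgreen}.

\begin{corollary}
For every real $n>0$, the Student law with $n$ degrees of freedom is $\boxplus$-infinitely divisible and $\boxplus$-selfdecomposable.
\end{corollary}

\subsection{Askey-Wimp-Kerov laws}
For $c>-1$, let $\mu_c$ be the orthogonality measure of the associated Hermite polynomials, defined by $p_{n+1}=xp_n-(c+n)p_{n-1}$ with $p_0=1$, $p_1=x$. It is symmetric with variance $c+1$, the law $\mu_0$ is normal, and
\begin{equation}\label{Riccati}
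G'(z)=1-zG(z)+cG(z)^2;
\end{equation}
see \cite{BBLS,Kerov}. The main theorem of \cite{BBLS} states that $\mu_c$ is $\boxplus$-infinitely divisible for $c\le0$. That paper also reports numerical computations which exclude some positive values of $c$. Proposition \ref{P-ODE} shows that the normal law is exactly the last $\boxplus$-infinitely divisible member of the family.

\begin{theorem}\label{T-AWK}
If $c>0$, then $\mu_c$ is not $\boxplus$-infinitely divisible.
\end{theorem}

\begin{proof}
Suppose it is. By \cite{Maassen}, a centered $\boxplus$-infinitely divisible law with finite variance has $\varphi(w)=\int(w-t)^{-1}\sigma(dt)$, where $\sigma$ is a positive measure whose mass is the variance. Here $\sigma$ is symmetric and has mass $c+1$. In terms of the mean \eqref{mean}, equation \eqref{Riccati} reads $F'=mF-c$. Since $m=\varphi(F)$ and $H(F(z))=z$, analytic continuation gives
\begin{equation}\label{AWKphi}
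(w\varphi(w)-c)(1+\varphi'(w))=1,\qquad w\in\CC\setminus\RR.
\end{equation}
So $iy\varphi(iy)=\int y^2(y^2+t^2)^{-1}\sigma(dt)$ never equals $c$ for $y>0$. It tends to $c+1$ as $y\to\infty$, and therefore it always exceeds $c$. Letting $y\downarrow0$, we get $\sigma(\{0\})\ge c$.

Thus $\tau=\sigma-c\delta_0$ is a symmetric probability measure. By \eqref{AWKphi}, its Cauchy-Stieltjes transform $\psi(w)=\varphi(w)-c/w$ satisfies
\begin{equation}\label{AWKpsi}
\psi\psi'=\Big(\frac c{w^2}-1\Big)\psi+\frac1w.
\end{equation}
By Proposition \ref{P-ODE}, $\tau$ has a continuous density on $(0,\infty)$. Wherever this density is positive, its logarithmic derivative is $-1/(w|\psi|^2)<0$, so the density is non-increasing. Since $\tau\neq0$, either $\tau$ has an atom at $0$ or the density is bounded away from zero near $0$. In both cases there is $v_0>0$ such that
$$v(y):=i\psi(iy)=\int\frac{y}{y^2+t^2}\,\tau(dt)\ge v_0,\qquad 0<y\le1.$$
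On the imaginary axis \eqref{AWKpsi} becomes
$$v'(y)=\frac c{y^2}+1-\frac1{yv(y)}.$$
Hence $v'(y)\ge c/(2y^2)$ for small $y$. This forces $v(y)\to-\infty$ as $y\downarrow0$, a contradiction.
\end{proof}

\end{document}
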